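# The possible average root numbers of non-isotrivial elliptic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bettin, David and Delaunay proved that every rational number in $[-1,1]$ is the average root number over $\mathbb Z$ of a non-isotrivial family of elliptic curves, and that the averages over $\mathbb Q$ are dense. We determine the set of averages over $\mathbb Q$ exactly. We also determine which numbers are averages over $\mathbb Z$, apart from one exceptional type of family. The averages are algebraic, respectively rational, multiples of explicit Euler products. The full determination assumes the square-free sieve and Chowla conjectures, and the realisation of these values is unconditional when the relevant places have small degree. We also extend their classification to all rational elliptic surfaces, and construct non-isotrivial families of rank at least 4 with constant root number on $\mathbb Z$.

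## 1. Introduction

A *family* is an elliptic curve $E$ over $\mathbb Q(t)$. For $R\in\{\mathbb Z,\mathbb Q\}$, let $\operatorname{Av}_R(E)$ be the limiting mean of the root number $W(E_t)$ over $t\in R$, ordered by height. An *$R$-place* is a closed point of $\mathbb A^1_{\mathbb Q}$ if $R=\mathbb Z$, and of $\mathbb P^1_{\mathbb Q}$ if $R=\mathbb Q$.

### Previous results

Helfgott [He] showed, under the square-free sieve and Chowla conjectures, that $\operatorname{Av}_R(E)=0$ if $E$ has a multiplicative $R$-place. Otherwise he expressed the average as a product of local integrals. For non-isotrivial families, Bettin, David and Delaunay [BDD] proved the following.

* Every rational number in $[-1,1]$ is an average over $\mathbb Z$, and the averages over $\mathbb Q$ are dense in $[-1,1]$ (Theorems 3 and 5). For isotrivial families over $\mathbb Q$ they obtained all rationals in $[-1,1]$, refining Rizzo [Ri1].
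* The families with $\deg a_i\le2$ and no finite multiplicative place form six classes $\mathcal F,\mathcal G,\mathcal H,\mathcal I,\mathcal J,\mathcal L$ (Theorems 7 and 8).
* There are families of generic rank $r=0,1,2,3$ with *elevated rank*, meaning $\operatorname{Av}_{\mathbb Z}=-(-1)^r$.

Later work computes the averages of $\mathcal F$ [Ch], studies the variation and constancy of root numbers [De, CD], and treats $j=0,1728$ [Di]. To my knowledge, the three results above have remained the best of their kind.

### Definitions

Singular fibres are always counted over $\overline{\mathbb Q}$. Divide the additive Kodaira types into three classes:
$$\varepsilon=-1:\ \mathrm I_n^*\ (n\ge0),\ \mathrm{II},\ \mathrm{II}^*;\qquad \varepsilon=-2:\ \mathrm{III},\ \mathrm{III}^*;\qquad \varepsilon=-3:\ \mathrm{IV},\ \mathrm{IV}^*.$$
Suppose that $E$ has no multiplicative $R$-place.

* $E$ is *$\mathbb Z$-balanced* if the number of singular fibres over $\mathbb A^1$ is even.
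* $E$ is *$\mathbb Q$-balanced* if each of the three classes contains an even number of its fibres.

Let $n_*,n_2,n_3,n_4$ be the numbers of $\mathbb F_p$-points on the $R$-places of type $\mathrm I_n^*$ $(n\ge1)$, $\mathrm{II}^{(*)}$, $\mathrm{III}^{(*)}$, $\mathrm{IV}^{(*)}$ respectively. For large $p$ put
$$\delta_p=\frac{n_*}{p(p+1)}+\mathbf 1_{p\equiv2\,(3)}\left(\frac{2n_2(p-1)(p^3+p)}{p^6-1}+\frac{2n_4\,p}{p^3+1}\right)+\mathbf 1_{p\equiv3\,(4)}\frac{2n_3\,p(p-1)}{p^4-1}.$$
Set $e_p=1-\delta_p$ if $R=\mathbb Z$, and $e_p=1-\frac p{p+1}\delta_p$ if $R=\mathbb Q$. The product
$$\Pi_R(E)=\prod_{p\text{ large}}e_p$$
converges and is well defined up to a positive rational factor.

A place is *essential* (in the language of [De], not insipid) if it has one of these types:

* $\mathrm I_n^*$ with $n\geq1$;
* $\mathrm{II}^{(*)}$ or $\mathrm{IV}^{(*)}$, with residue field not containing $\sqrt{-3}$;
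* $\mathrm{III}^{(*)}$, with residue field not containing $\sqrt{-1}$.

Only essential places contribute to $\delta_p$.

**Hypothesis (S).** Let $P$ be an integral binary form defining an essential $R$-place of some $E(at+b)$, with $a\in\mathbb Q^\times$ and $b\in\mathbb Q$. The set of $x/y\in R$, in lowest terms, with $p^2\mid P(x,y)$ for some $p>Y$ has upper density tending to $0$ as $Y\to\infty$.

This is a case of the square-free sieve conjecture. **It is a theorem when the essential places have degree at most 3 for $R=\mathbb Z$, or at most 6 for $R=\mathbb Q$** ([Ho], [Gr]; see [He, §2.2]).

Let $\mathcal S_R(E)$ be the set of averages over $R$ of the quadratic twists $E(at+b)^{(d)}$. Here $d\in\mathbb Q[t]$ is nonzero at the finite singular fibres, and has even degree if $R=\mathbb Q$. Write $\mathcal A$ for the field of real algebraic numbers.

### New results

**Theorem A.** *Let $E$ be non-isotrivial, have no multiplicative $R$-place, and satisfy (S).*

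1. *If $E$ is not $R$-balanced, then $\operatorname{Av}_R(E)=0$. If it is $R$-balanced, then $\sup_{a,b}|\operatorname{Av}_R(E(at+b))|=1$.*
2. *If $R=\mathbb Q$ and $E$ is balanced, then*
$$\mathcal S_{\mathbb Q}(E)=\mathcal A\cdot\Pi_{\mathbb Q}(E)\cap(-1,1).$$
3. *If $R=\mathbb Z$ and $E$ is balanced, then $\mathcal S_{\mathbb Z}(E)$ is contained in $\mathbb Q\cdot\Pi_{\mathbb Z}(E)$ and is dense in $[-1,1]$. Suppose also that $j$ takes a non-integral value on every $\mathbb Q_p$, as happens when $j$ has a pole in $\mathbb P^1(\mathbb Q)$. Then*
$$\mathcal S_{\mathbb Z}(E)\cap(-1,1)=\mathbb Q\cdot\Pi_{\mathbb Z}(E)\cap(-1,1).$$

**Corollary B (unconditional).**

1. *For each $n\ge0$, every rational multiple of $\prod_{p>n}\bigl(1-\frac n{p(p+1)}\bigr)$ in $(-1,1)$ is the average over $\mathbb Z$ of a non-isotrivial family.*
2. *For each $n\ge1$, every real algebraic multiple of $\prod_{p>n}\bigl(1-\frac n{(p+1)^2}\bigr)$ in $(-1,1)$ is the average over $\mathbb Q$ of a non-isotrivial family.*
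3. *Every real algebraic number in $[-1,1]$ is the average over $\mathbb Q$ of an isotrivial family.*

The case $n=0$ of (1) gives the rational values of [BDD].

**Corollary C.** *Assume the square-free sieve and Chowla conjectures, as in [He].*

1. *The set of averages over $\mathbb Q$ of all non-isotrivial families is exactly $\bigcup_E\mathcal A\cdot\Pi_{\mathbb Q}(E)\cap(-1,1)$.*
2. *Every average over $\mathbb Z$ of a non-isotrivial family lies in $\bigcup_E\mathbb Q\cdot\Pi_{\mathbb Z}(E)$. All of $\mathbb Q\cdot\Pi_{\mathbb Z}(E)\cap(-1,1)$ occurs, except possibly when $E$ has an essential place of type $\mathrm{III}^{(*)}$ and $j$ is integral on some $\mathbb Q_p$.*

*The unions run over the balanced non-isotrivial families.*

**Theorem D.** *Let $E$ be a non-isotrivial rational elliptic surface, that is, $\deg a_i\le i$. It is never $\mathbb Q$-balanced. It is $\mathbb Z$-balanced exactly when the fibre at $\infty$ is singular, no other fibre is multiplicative, and its configuration is one of the following thirteen, all of which occur:*

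* $\mathrm I_4\,\mathrm{II}^4$, $\ \mathrm I_3\,\mathrm{II}^3\,\mathrm{III}$, $\ \mathrm I_2\,\mathrm{II}^2\,\mathrm{III}^2$;
* $\mathrm I_1^*\,\mathrm{II}\,\mathrm{III}$, $\ \mathrm I_1\,\mathrm{IV}^*\,\mathrm{III}$, $\ \mathrm I_1\,\mathrm{II}\,\mathrm{III}^*$, $\ \mathrm I_2^*\,\mathrm{II}^2$, $\ \mathrm I_2\,\mathrm{II}\,\mathrm{IV}^*$;
* $\mathrm I_1^*\,\mathrm I_3\,\mathrm{II}$, $\ \mathrm I_3^*\,\mathrm I_1\,\mathrm{II}$, $\ \mathrm I_1^*\,\mathrm I_2\,\mathrm{III}$, $\ \mathrm I_2^*\,\mathrm I_1\,\mathrm{III}$, $\ \mathrm I_1^*\,\mathrm I_1\,\mathrm{IV}$.

*If $E$ has no finite multiplicative place, its rank over $\mathbb Q(t)$ is at most 3.*

The classes $\mathcal H,\mathcal I,\mathcal J$ have three finite singular fibres, so their averages over $\mathbb Z$ vanish. The classes $\mathcal F,\mathcal G$, which [BDD] left as candidates for bias over $\mathbb Q$, have average $0$ over $\mathbb Q$. Both statements are unconditional.

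**Theorem E (unconditional).** *The family*
$$\mathcal E_z:\ y^2=x^3+Tx^2-(T+3)x+1,\qquad T=\Bigl(\frac{7471-z^2}{15300}\Bigr)^2-\frac{521}{3600},$$
*has rank at least 4 over $\mathbb Q(z)$. For all $n\in\mathbb Z$,*
$$W(\mathcal E_{76500n+11174})=-1,\qquad W(\mathcal E_{76500n+2674})=+1.$$
*Hence one of these two families has elevated rank and generic rank at least 4.*

I do not settle the exceptional case of Corollary C(2), and I make no claim that any $\Pi_R(E)$ is irrational.

The product formula in §2 is Helfgott's, in a normalisation suited to twisting. Tuning the real factor by twists goes back to Rohrlich and Rizzo. Tuning $p$-adic factors by inserting roots, and approximating by ratios of prime powers, are ideas from [BDD]. The main new tool is Proposition 5, which prescribes finitely many local factors exactly while leaving all the others unchanged.

## 2. The product formula

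For an elliptic curve over $\mathbb Q$ we have $W=\prod_vW_v$ and $W_\infty=-1$. We use three facts about $W_p$, from [Ro] and [He, §4]. Here $(\cdot,\cdot)_v$ is the Hilbert symbol.

* **(L1)** If $v_p(j)<0$, then $W_p=-1$ when $-c_6$ is a square in $\mathbb Q_p$, and $W_p=(-1,-c_6)_p$ otherwise.
* **(L2)** If $p\ge5$ and $v_p(j)\ge0$, put $e=12/\gcd(12,v_p(\Delta))$. Then $W_p$ is $1$, $(\frac{-1}p)$, $(\frac{-3}p)$, $(\frac{-2}p)$ for $e=1$, $e\in\{2,6\}$, $e=3$, $e=4$ respectively.
* **(L3)** $W_p$ is a locally constant function of the Weierstrass coefficients.

Let $E$ have no multiplicative $R$-place, and write $t=x/y$. For each singular $R$-place, choose an irreducible form $P\in\mathbb Q[x,y]$ defining it, and let $\varepsilon_P$ be its class. Put $B=\prod P$. For $B(x,y)\neq0$ and $c\in\mathbb Q_v^\times$, define
$$\omega_v(x,y;c)=W_v\bigl(E_t^{(c)}\bigr)\,(-1,c)_v\prod_P\bigl(\varepsilon_P,P(x,y)\bigr)_v .$$
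Then $\omega_\infty=-\operatorname{sgn}(cB(x,y))$. For rational arguments, Hilbert reciprocity gives $W(E_t^{(c)})=\prod_v\omega_v$.

Let $m_v$ be the following mean of $\omega_v(x,y;1)$.

* For $R=\mathbb Z$, average over $\mathbb Z_p\times\{1\}$ if $v=p$, and over the two limits at $(\pm\infty,1)$ if $v=\infty$.
* For $R=\mathbb Q$, average over the primitive pairs in $\mathbb Z_p^2$ if $v=p$, and over $[-1,1]^2$ if $v=\infty$.

**Proposition 1.**

(a) *There is a finite set $S_0\supseteq\{2,3\}$ of primes such that, for $p\notin S_0$, the form $B$ is $p$-integral, $m_p=e_p>0$, and $\omega_p(x,y;c)=1$ for all $c$ whenever $p\nmid B(x,y)$.*

(b) *Under (S), $\operatorname{Av}_R(E)=\prod_vm_v$.*

(c) *If $E$ is not balanced, some $m_v$ vanishes. If $E$ is balanced, every $m_p$ is rational, and $m_\infty$ is $\pm1$ for $R=\mathbb Z$ and lies in $\mathcal A$ for $R=\mathbb Q$.*

*Proof.* (a) Take a minimal model over $\mathbb P^1$. Let $S_0$ contain the primes at which the factorisations of $c_4,c_6,\Delta$ degenerate. If $p\nmid B(x,y)$, the fibre has good reduction, and (L2) gives $\omega_p=1$.

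Otherwise exactly one $P$ has $k=v_p(P(x,y))>0$. In the potentially good cases, $v_p(\Delta)=k\operatorname{ord}_P\Delta$. So (L1) and (L2) give this table.

| Type of $P$ | $\omega_p(x,y;1)$ |
|---|---|
| $\mathrm I_0^*$ | $1$ |
| $\mathrm{II},\mathrm{II}^*$ | $(\frac{-3}p)$ if $k\equiv2,4\pmod 6$, otherwise $1$ |
| $\mathrm{IV},\mathrm{IV}^*$ | $(\frac{-3}p)$ if $k\equiv2,3,4\pmod 6$, otherwise $1$ |
| $\mathrm{III},\mathrm{III}^*$ | $(\frac{-1}p)$ if $k\equiv2\pmod 4$, otherwise $1$ |
| $\mathrm I_n^*$, $n\geq1$ | $1$ if $k$ is odd, mean zero for each even $k$ |

In the last row, $-c_6$ is a unit times $P^3$, and $P(x,y)/p^k$ is equidistributed among the units.

Each root of $P$ modulo $p$ contributes measure $(1-1/p)p^{-k}$ to the set $\{v_p(P)=k\}$. For $R=\mathbb Q$ this is multiplied by $p/(p+1)$. Summing over $k$ gives $m_p=e_p$, which is positive after enlarging $S_0$.

(b) By (L3) and the equidistribution of integers or coprime pairs, $\omega_\infty\prod_{p\le Y}\omega_p$ has mean $m_\infty\prod_{p\le Y}m_p$. For large $Y$, the omitted factors equal $1$ unless $p^2\mid P(x,y)$ for some essential $P$ and some $p>Y$. Now apply (S).

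(c) If $R=\mathbb Z$, then $m_\infty$ is $0$ or $\pm1$ according as $\deg B$ is odd or even.

If $R=\mathbb Q$, put $\eta=\prod\varepsilon_P^{\deg P}$. This is a square exactly when $E$ is balanced. Scaling $(x,y)$ by $u$ multiplies $\omega_v$ by $(\eta,u)_v$. If $\eta$ is not a square, some $p$ ramifies in $\mathbb Q(\sqrt\eta)$. Then $(\eta,u)_p=-1$ for some unit $u$, so $m_p=0$.

If $\eta$ is a square, $\omega_v$ depends only on $t$. The real distribution of $t$ is $d\mu_\infty=dt/(4\max(1,t^2))$, and $\omega_\infty$ changes sign only at zeros of $B$. Hence $m_\infty\in\mathcal A$.

For the rationality of $m_p$, let $s$ be a local coordinate at a $p$-adic zero of $B$. We claim that for small $s$, the sign $\omega_p$ depends only on $s$ modulo 12th powers. At a pole of $j$ this follows from (L1). Otherwise, substituting $s=\gamma z^{12}$ gives a family with good reduction at $z=0$, and (L3) applies. So $m_p$ is a finite sum of rational numbers and rational geometric series. ∎

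Until the end of §6, $E$ is balanced. Let $X_p$ be $\mathbb Z_p$ for $R=\mathbb Z$ and $\mathbb P^1(\mathbb Q_p)$ for $R=\mathbb Q$, with its natural probability measure $\mu_p$. Write the signs as $\omega_v(t,c)$. For a function $c(t)$ with values in square classes, let $m_v(c)$ be the mean of $\omega_v(t,c(t))$. Thus $m_v(1)=m_v$.

**Twists.** Let $d$ be a form of even degree prime to $yB$. The twist $E^{(d)}$ only acquires an even number of fibres $\mathrm I_0^*$, so it is balanced and has the same essential places. Its signs are $\omega_v(t,c\,d(t))$, up to constant Hilbert symbols with product $1$. No constants appear if the new forms $P$ are chosen with product $d$. Hence
$$\operatorname{Av}_R(E^{(d)})=\prod_vm_v(d).\tag{1}$$

**Concentration.** Let $S\supseteq S_0$ be finite, and let $\mathbb Z[1/S]$ be the ring of $S$-integers. Take $a=(\prod_{p\in S}p)^n$ and $b\in\mathbb Z[1/S]$ with $B(b,1)\ne0$. With the forms $P(ax+by,y)$, the family $E(at+b)$ has signs $\omega_v(at+b,c)$.

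For $p\notin S$ this substitution preserves $\mu_p$. For $p\in S$ the new $m_p$ tends to $\omega_p(b,1)=\pm1$ as $n\to\infty$. If $R=\mathbb Z$ and $n$ is large, the new signs equal $\omega_p(b,c)$ on all of $\mathbb Z_p$.

*Proof of Theorem A(1).* The vanishing follows from Proposition 1. In the balanced case, concentration with $S$ and $n$ large makes $|\prod_pm_p|$ as close to $1$ as we wish. A further shift $t\mapsto t+k$ with $k\in\mathbb Z$ preserves every $m_p$, and $|m_\infty|\to1$ as $k\to\infty$. ∎

## 3. Local twists

A *pattern* at $p$ is a locally constant function
$$c:\mathbb P^1(\mathbb Q_p)\setminus\{t_1,\dots,t_k\}\to\mathbb Q_p^\times/\mathbb Q_p^{\times2}$$
that is trivial near the zeros of $B$ and equals $\gamma_i(t-t_i)$ near each $t_i$. Here the $t_i\in\mathbb Q_p$ are not zeros of $B$, and $\gamma_i\in\mathbb Q_p^\times$.

Let $V_p$ be the set of values $m_p(c)$ of patterns. It lies in the closed interval whose interior is
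$$J_p=\Bigl(\int\min_c\omega_p(t,c)\,d\mu_p,\ \int\max_c\omega_p(t,c)\,d\mu_p\Bigr).$$
Call $p$ *flexible* if $J_p\neq\emptyset$. Otherwise $m_p(c)$ does not depend on $c$.

By (L1), at a potentially multiplicative fibre $\omega_p(t,c)$ takes one sign on a single square class and the opposite sign on all the others. Any such fibre over $X_p$ therefore makes $p$ flexible.

In fact, **every $p\notin S_0$ with $e_p\ne1$ is flexible**. This has just been shown if $n_*>0$. In the other cases, (L2) shows that at $v_p(P)=1$, twisting by $p$ multiplies $\omega_p$ by $(\frac{-3}p)$ for types $\mathrm{II}^{(*)},\mathrm{IV}^{(*)}$, and by $(\frac{-1}p)$ for types $\mathrm{III}^{(*)}$.

Put $M_p=\mathbb Z[1/p]$ if $R=\mathbb Z$, and $M_p=\frac1{p+1}\mathbb Z[1/p]$ if $R=\mathbb Q$. The measure of any small ball generates $M_p$ over $\mathbb Z[1/p]$. Put $M_p'=\frac1{p+1}M_p$.

Call an odd prime $r$ *free* if some fibre over $X_r$ is potentially multiplicative and $m_r(1)\in M_r'$. By the formula for $e_r$, a prime $r\notin S_0$ is free if $r\equiv1\pmod{12}$ and $n_*>0$.

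**Lemma 2.** (a) *If $\lambda\in V_p$, then $(\lambda+2M_p)\cap J_p\subseteq V_p$.*

(b) *If $r$ is free, then $M_r'\cap J_r\subseteq V_r$.*

*Proof.* (a) Let $\lambda=m_p(c)$, and let $\lambda'>\lambda$ lie in the stated set. Consider the open set where $\omega_p(t,c(t))=-1$ but some other class gives $+1$. Its measure is $(\sup J_p-\lambda)/2$, which exceeds $(\lambda'-\lambda)/2\in M_p$. So it contains a compact open set of measure exactly $(\lambda'-\lambda)/2$. Change $c$ on that set to make the sign $+1$. The case $\lambda'<\lambda$ is symmetric.

(b) Choose a small ball of potentially multiplicative fibres on which $\omega_r(t,c)$ does not depend on $t$. Let $\gamma$ be the exceptional square class there. On a sub-ball $D=t'+r^n\mathbb Z_r$, replace the trivial pattern by $\gamma(t-t')/r^n$.

The squares have measure $r/(2(r+1))$ in $\mathbb Z_r$. So the integral over $D$ changes from $\pm\mu_r(D)$ to $\pm\mu_r(D)/(r+1)$. The change is $\mu_r(D)/(r+1)$ times $\pm r$ or $\pm(r+2)$, and it therefore generates $M_r'/2M_r\cong\mathbb Z/(2r+2)$. Using several disjoint balls of equal radius, we reach every class. Now apply (a). ∎

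**Lemma 3.** *Let $d_0$ be a nonconstant square-free form of even degree, prime to $yB$, which is a square at each zero of $B$ in $\mathbb P^1(\mathbb Q_p)$. Then the set $V_p$ of the family $E^{(d_0)}$ meets $m_p(1)+2M_p$, where $m_p(1)$ refers to $E$.*

*Proof.* Around each zero $t_i\in X_p$ of $d_0$, choose a small ball $D_i$ on which $\omega_p(t,c)$ does not depend on $t$ and $d_0$ has class $\gamma_i(t-t_i)$. The numbers
$$\beta_i=\int_{D_i}\bigl(\omega_p(t,d_0(t))-\omega_p(t,1)\bigr)\,d\mu_p$$
are rational. Choose $K\geq1$ with $K\beta_i\in2\mathbb Z$ for all $i$.

Inside $D_i$ take $K$ disjoint balls, smaller by a factor $p^{2n}$, one of them centred at $t_i$. On each of the others, with centre $t'$, define $c$ so that $cd_0$ has class $\gamma_i(t-t')$. Put $c=1$ elsewhere. This is a pattern for $E^{(d_0)}$.

The integral of $\omega_p(t,cd_0)-\omega_p(t,1)$ over the $K$ balls is $K\beta_ip^{-2n}\in2M_p$. Outside all the small balls, this function is locally constant with values in $\{0,\pm2\}$, because it vanishes near the zeros of $B$. So its total integral lies in $2M_p$. ∎

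**Lemma 4.** *Let $T$ be a finite set of primes and $r\notin T$ a free prime. For $p\in T$, let $\lambda_p\in\mathbb Q^\times$ have denominator prime to $r$, and suppose that $V_p$ meets $\lambda_p+2M_p$. Suppose that*
$$\xi\in M_r'\cdot\mathbb Z[1/T]\cdot\prod_{p\in T}\lambda_p\qquad\text{and}\qquad \xi=\eta_r\prod_{p\in T}\eta_p$$
*for some reals $\eta_r\in J_r$ and $\eta_p\in J_p$ with $\eta_p/\lambda_p>0$. Then $\xi=\prod_{p\in T\cup\{r\}}\xi_p$ with every $\xi_p\in V_p$.*

*Proof.* For $p\in T$ put $\xi_p=\lambda_pr^{b_p}/p^{a_p}$. If $a_p,b_p$ are positive multiples of a suitable integer, Euler's theorem gives $\xi_p-\lambda_p\in2\mathbb Z[1/p]$.

Since $\log r/\log p$ is irrational, we can take such $a_p,b_p$ arbitrarily large with $\xi_p$ arbitrarily close to $\eta_p$. Then $\xi_p\in V_p$ by Lemma 2(a).

The number $\xi_r=\xi/\prod_{p\in T}\xi_p$ is close to $\eta_r$, and it lies in $M_r'$ once the $a_p$ are large. Apply Lemma 2(b). ∎

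## 4. Realising patterns globally

**Proposition 5.** *Let $c_p$ be patterns for $p$ in a finite set $S$. There is a positive definite form $d\in\mathbb Q[x,y]$, prime to $B$, such that*
$$m_p(d)=m_p(c_p)\quad(p\in S),\qquad m_p(d)=m_p(1)\quad(p\notin S).$$

*Proof.* Choose an integral linear form $L$ prime to $B$. Enlarge $S$, using trivial patterns, so that it contains $S_0$ and the primes modulo which $L$ and $B$ share a zero.

*Step 1: stability.* Let $U\subseteq X_p$ be compact and open. Let $h$ be a form of even degree whose zeros in $U$ are simple, finite, and not zeros of $B$. Then $\int_U\omega_p(t,h(t))\,d\mu_p$ is unchanged by small perturbations of $h$.

Indeed, the class of $h$ is unchanged outside small balls around its zeros. On such a ball it changes from $\gamma(t-t_0)$ to $\gamma(t-t_0')$, by Hensel's lemma. There $\omega_p(t,c)$ does not depend on $t$, and $\mu_p$ is invariant under translation.

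*Step 2: local forms.* Fix $p\in S$. Choose forms $q,q'$ over $\mathbb Q_p$ of degrees 2 and 3 with no zero in $\mathbb P^1(\mathbb Q_p)$. Multiply $\prod_i(x-t_iy)$ by powers of $q$ and $q'$ to get a form $g$ of degree divisible by 16.

By the definition of a pattern, there is a locally constant $\varphi:\mathbb P^1(\mathbb Q_p)\to\mathbb Q_p^\times$ such that $\varphi g$ has class $c_p$ and is an 8th power near the zeros of $B$.

The functions $f/q^{8n}$, with $f$ a form of degree $16n$, make up an algebra that contains the constants and separates points. By the $p$-adic Stone–Weierstrass theorem [Ka], this algebra is uniformly dense in the continuous functions. So we can choose $f$ such that $f/(q^{8n}\varphi)$ is everywhere a nonzero 8th power.

Then $h_p=fg$ has class $c_p$, has only the simple zeros $t_i$, and is an 8th power near the zeros of $B$. After multiplying by powers of $q^8$, all the $h_p$ have the same degree $N$, which is divisible by 16.

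*Step 3: a global form.* By weak approximation, choose a positive definite $h\in\mathbb Q[x,y]$ of degree $N$ close to every $h_p$. Scale it by an 8th power to make it integral. For $p\in S$, Step 1 gives $m_p(h)=m_p(c_p)$. Also $h$ is a nonzero 8th power on a compact open neighbourhood $U_p$ of the zeros of $B$. Put
$$d=B^8h+\Bigl(\prod_{p\in S}p\Bigr)^{8k+4}L^{N+8\deg B}.$$
This form is positive definite and prime to $B$.

Let $p\notin S$. If $p\nmid B(x,y)$, twisting does not affect $\omega_p$. If $p\mid B(x,y)$, then $d(x,y)$ is a nonzero square modulo $p$. Hence $m_p(d)=m_p(1)$.

Let $p\in S$. On $U_p$ both summands of $d$ are squares, and they never vanish together. When both are nonzero, their valuations are $0$ and $4$ modulo $8$. Since $1+p^4\mathbb Z_p$ consists of squares, $d$ is a nonzero square on $U_p$, as is $h$. On the complement of $U_p$, apply Step 1 to $B^8h$, which is the $p$-adic limit of $d$ as $k\to\infty$. For large $k$ we get $m_p(d)=m_p(h)$. ∎

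## 5. The real factor

**Lemma 6.** *Let $B\in\mathbb Q[x,y]$ be a square-free form of even degree, possibly constant, and let $\theta\in\mathcal A\cap(-1,1)$. There is a nonconstant square-free form $d_0$ of even degree, prime to $yB$, which is a square in the residue field of each zero of $B$ and satisfies*
$$-\int\operatorname{sgn}(d_0B)\,d\mu_\infty=\theta .$$

*Proof.* Let $F\in\mathbb Q[t]$ be square-free and prime to $B$, with all real zeros in $(-1,1)$. Consider step functions $\sigma:\mathbb R\to\{\pm1\}$ such that:

* $\sigma=1$ near $\pm\infty$ and near the real zeros of $B$;
* $\sigma$ changes sign at each real zero of $F$, and otherwise only at rational points.

Each such $\sigma$ is the sign of a polynomial $d_1=\pm F\prod(t-r_i)$ of even degree prime to $B$. Put $\Phi(\sigma)=-\int\sigma\operatorname{sgn}B\,d\mu_\infty$ and $\beta=-\int\operatorname{sgn}B\,d\mu_\infty\in\mathcal A$.

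The distribution function of $\mu_\infty$ maps $\mathbb Q$ onto $\mathbb Q\cap(0,1)$, and equals $\frac12+\frac t4$ on $(-1,1)$. Therefore
$$\Phi(\sigma)\equiv\beta+\tfrac12\sum_{\tau\in\mathbb R,\ F(\tau)=0}\pm\tau\pmod{\mathbb Q}.$$
By inserting rational breakpoints we can choose the signs freely. Outside arbitrarily small neighbourhoods of finitely many points, $\sigma$ is an arbitrary step function with rational breakpoints. So, for fixed signs, $\Phi$ takes every value of this class in $(-1,1)$.

It remains to make the signed sum congruent to $\kappa=2(\theta-\beta)$. Let $f$ be the minimal polynomial of $\kappa/(2n)$, with $n$ so large that its zeros have modulus less than $\frac12$. Take $F=\prod_{i=1}^{2n}f(t-\rho_i)$ with generic small rationals $\rho_i$. Give the sign $+$ to all $2n$ translates of $\kappa/(2n)$. For each other real zero of $f$, give each sign to $n$ of its translates. This produces $d_1$ with $\Phi=\theta$.

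Now regard $d_1$ as a form. Choose a positive definite quadratic form $Q$ prime to $B$, and put
$$u=d_1Q^{2a}+CB^2Q^b,$$
with $a,b$ chosen to make $u$ homogeneous. Since $d_1>0$ near the real zeros of $B$, the form $u$ is positive definite for large rational $C$. Moreover $d_1u\equiv(d_1Q^a)^2\pmod B$. Let $d_0$ be the square-free part of $d_1u$. ∎

## 6. Proofs of Theorem A and its corollaries

Proposition 1 gives $\mathcal S_{\mathbb Q}(E)\subseteq\mathcal A\cdot\Pi_{\mathbb Q}(E)$ and $\mathcal S_{\mathbb Z}(E)\subseteq\mathbb Q\cdot\Pi_{\mathbb Z}(E)$.

**Proof of A(2).** A pole of $j$ has type $\mathrm I_n^*$ with $n\ge1$. By Chebotarev's theorem, $n_*>0$ for infinitely many primes $r\equiv1\pmod{12}$. For these primes $e_r<1$, so all the averages lie in $(-1,1)$.

Conversely, let $\alpha\in\mathcal A\cdot\Pi_{\mathbb Q}(E)$ with $|\alpha|<1$. After concentration, we may assume that $\Lambda=\prod_pm_p(1)$ satisfies $|\Lambda|>|\alpha|$. Lemma 6 with $\theta=\alpha/\Lambda\in\mathcal A$ gives a twist $E'=E^{(d_0)}$ with real factor $\theta$. This twist disturbs the finite factors, so we now restore their product.

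Let $S$ be the union of the sets $S_0$ for $E$ and $E'$. Let $T$ be the set of flexible primes in $S$. The two families have the same intervals $J_p$, and the same local factors at all primes outside $T$. For $p\in T$, let $\lambda_p\ne0$ be the local factor of $E$. By Lemma 3, the set $V_p$ of $E'$ meets $\lambda_p+2M_p$.

Choose $r\equiv1\pmod{12}$ outside $S$, with $n_*>0$, and dividing no denominator of a $\lambda_p$. It is free for $E'$. By the last row of the table, both signs occur on sets of potentially multiplicative fibres of positive measure. So $e_r$ lies in the open interval $J_r$.

Put $\xi=e_r\prod_{p\in T}\lambda_p$. Each $\lambda_p$ lies in the closure of $J_p$. Choosing $\eta_p\in J_p$ close to $\lambda_p$ therefore gives $\eta_r=\xi/\prod\eta_p\in J_r$.

Apply Lemma 4 and Proposition 5 to $E'$. They give a positive definite twist whose factors at $T\cup\{r\}$ have product $\xi$, and whose other factors are unchanged. By (1), its average is $\theta\Lambda=\alpha$. ∎

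**Proof of A(3).** Write $\Pi_S=\prod_{p\notin S}e_p$.

For density, choose an odd prime $r$ such that $j$ has a pole in $\mathbb P^1(\mathbb Q_r)$. Concentrate on a large set $S\ni r$, choosing $b$ with $v_r(j(b))<0$. Then $r$ is free and $J_r=(-1,1)$. Lemma 2 and Proposition 5 realise all the numbers $\lambda\Pi_S$ with $\lambda\in\mathbb Z[1/r]\cap(-1,1)$. Since $\Pi_S\to1$ as $S$ grows, density follows.

Now assume the hypothesis on $j$. The value $0$ comes from a linear twist. Let $\alpha\in\mathbb Q\cdot\Pi_{\mathbb Z}(E)$ with $0<|\alpha|<1$. Choose $S\supseteq S_0$ with $\Pi_S>|\alpha|$, and put
$$q=\alpha/(m_\infty\Pi_S)\in\mathbb Q\cap(-1,1).$$
Add to $S$ the primes $\ell$ dividing the denominator of $q$ for which $e_\ell=1$. This does not change $q$. Let $T_1$ be the set of remaining primes outside $S$ that divide the denominator. They have $e_\ell\ne1$, so they are flexible.

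Put $T=S\cup T_1$. Choose $r\equiv1\pmod{12}$ outside $T$, dividing no denominator of an $e_\ell$ with $\ell\in T_1$. Let $S'=S\cup\{r\}$ if $e_r=1$, and $S'=S$ otherwise.

Since $\mathbb Z[1/S']$ is dense in $\prod_{p\in S'}\mathbb Q_p$, we can concentrate on $S'$ with $v_p(j(b))<0$ for all $p\in S'$. Afterwards $m_p=\pm1$ and $J_p=(-1,1)$ for $p\in S'$. The other local data, including $m_\infty$, are unchanged. In both cases $r$ is free.

Put $\lambda_2=\operatorname{sgn}q$, put $\lambda_p=1$ for the other $p\in S$, and put $\lambda_\ell=e_\ell$ for $\ell\in T_1$. Let
$$\xi=q\,e_r\prod_{\ell\in T_1}e_\ell .$$
Choose $\eta_r\in J_r$ and $\eta_\ell\in J_\ell$ close to $e_r$ and $e_\ell$. As $|q|<1$, the remaining factor of $\xi$ is a product of numbers $\eta_p\in(-1,1)$, for $p\in S$, with the required signs. Also $q\in\mathbb Z[1/T]$. Lemma 4 and Proposition 5 now give a twist with average $m_\infty q\,\Pi_S=\alpha$. ∎

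**Proof of Corollary B.** Washington's curve $\mathcal W(T):y^2=x^3+Tx^2-(T+3)x+1$ has
$$j=256(T^2+3T+9)=1728+64(2T+3)^2$$
and a fibre $\mathrm I_2^*$ at $T=\infty$. After any base change and twist, the zeros of $j$ have $\sqrt{-3}$ in their residue fields, and the zeros of $j-1728$ have even order. So only poles of $T$ can be essential.

(1) Take $T=t+\sum_{i=1}^n(t-i)^{-1}$, with a linear twist if one is needed for balance. Then $n_*=n$, and $j$ has a pole at $\infty$. Apply A(3).

(2) Take $T=\sum_{i=1}^n(t-i)^{-2}$. Twist by $\prod_i(t-i)$, and also by $t$ if $n$ is odd. This family is $\mathbb Q$-balanced with $n_*=n$. Apply A(2).

In both cases the essential places have degree 1, so (S) holds.

(3) The proof of [BDD, Theorem 5] shows that their curve $A=\mathcal W_{16}(1)$ satisfies $W(A^{(m)})=-\operatorname{sgn}m$ for all $m\ne0$. Apply Lemma 6 with $B=1$. Twists by definite forms give the values $\pm1$. ∎

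**Proof of Corollary C.** Families with a multiplicative $R$-place have average $0$ by [He, Main Theorems 1 and 2]. By Theorem A, it remains only to treat a $\mathbb Z$-balanced $E$ with no essential finite place of type $\mathrm{III}^{(*)}$.

Let $H(t)$ be the product of its finite places of type $\mathrm I_n^*$ with $n\ge1$. Let $F(t)$ be the product of its other essential finite places. Choose $G=t^2+3k^2$ prime to $FH$, with $k\neq0$, and take a family with
$$j'=-1728\,(FG^m/H)^2,\qquad 2m>\deg H.$$
The zeros of $G$ and of $j'-1728$ are inessential. At each factor of $F$ the type is $\mathrm{IV}$ or $\mathrm{II}^*$, and twisting by that factor interchanges the two.

Twist so that the classes at $F$ agree with those of $E$, the factors of $H$ have type $\mathrm I_2^*$, and the family is balanced. It has the same Euler product as $E$, and $j'$ has a pole at $\infty$. Apply A(3). ∎

## 7. Proof of Theorem D

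We use these standard facts [SS].

* A non-isotrivial family has at least three singular fibres.
* On a rational surface, the Euler numbers of the fibres sum to 12. They are $n,2,3,4$ for $\mathrm I_n,\mathrm{II},\mathrm{III},\mathrm{IV}$, and $n+6,8,9,10$ for $\mathrm I_n^*,\mathrm{IV}^*,\mathrm{III}^*,\mathrm{II}^*$.
* Types $\mathrm{II},\mathrm{IV}^*$ occur exactly at the zeros of $j$ of order $1$ modulo $3$, and types $\mathrm{IV},\mathrm{II}^*$ at those of order $2$ modulo $3$.
* Types $\mathrm{III}^{(*)}$ occur exactly at the zeros of $j-1728$ of odd order.

If no fibre is multiplicative, a pole of $j$ has Euler number at least 7. There are then exactly three singular fibres, so $E$ is not $\mathbb Q$-balanced.

Now suppose that there are $s$ finite singular fibres, all additive, and put $n=\deg j$. We have $s\ge2$.

*Case $s\ge4$.* The Euler sum excludes starred fibres. So the only pole of $j$ is a fibre $\mathrm I_n$ at $\infty$, and $n\le12-2s$. Also $\#\mathrm{II}+2\#\mathrm{IV}\le n$ and $\#\mathrm{III}\le n$. Together with the Euler sum, these force $s=4$ and one of the first three configurations.

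*Case $s=2$, with $j$ having one pole.* Let $a$ be the number of zeros of $j$ of order prime to 3. Let $b$ be the number of zeros of $j-1728$ of odd order. Then $a+b\le2$. By Riemann–Hurwitz, $j(j-1728)$ has at least $n+1$ distinct zeros, so
$$n+1\le a+\frac{n-a}3+b+\frac{n-b}2 .$$
Hence $(a,b,n)$ is $(1,1,1)$ or $(2,0,2)$. Up to twisting, the fibres are $\mathrm I_1\,\mathrm{II}\,\mathrm{III}$ or $\mathrm I_2\,\mathrm{II}^2$. The Euler sum requires exactly one starred fibre, which gives the second list.

*Case $s=2$, with $j$ having several poles.* The Euler sum allows only fibres $\mathrm I_a^*$ and $\mathrm I_b$, with a third fibre of Euler number $6-a-b$. This gives the third list, together with $\mathrm I_2^*\,\mathrm I_2\,\mathrm{II}$. In that last case $j-1728$ would be the square of a function of degree 2. Then $j$ would have at least two zeros of order at most 2, each a singular fibre, which is impossible.

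All thirteen configurations arise, after Möbius transformations and twists, from the $j$-invariants
$$1728+(t^2+1)^2,\quad 1728+t^2(t-1),\quad t^2+1,\quad t,\quad 1728+t^2,$$
$$\frac{(t+27)(t+3)^3}t,\quad\frac{(t+16)^3}t,\quad\frac{1728}{1-t^2}.$$

We showed that $s\le4$, so there are at most five singular fibres. The rank bound follows from the next lemma, which is the classical Comessatti argument for real surfaces.

**Lemma 7.** *A non-isotrivial elliptic surface over $\mathbb P^1_{\mathbb R}$, with $N$ singular fibres and geometric genus $p_g$, has rank at most $N-2-p_g$ over $\mathbb R(t)$.*

*Proof.* Let $Y$ be the minimal Weierstrass model, with $N_1$ nodal and $N_2$ cuspidal fibres. Let $V\subset H^2(Y(\mathbb C),\mathbb Q)$ be the orthogonal complement of the zero section and a fibre. Since $\chi(Y(\mathbb C))=N_1+2N_2$ and $b_1=b_3=0$, we have $\dim V=N_1+2N_2-4$.

Complex conjugation acts by $+1$ on $H^0$ and $H^4$, and by $-1$ on the classes of real divisors. By the Lefschetz formula, its trace on $V$ is $\chi(Y(\mathbb R))$. The real locus of a smooth or cuspidal fibre has Euler characteristic $0$, and that of a nodal fibre has $\pm1$. So the trace is at least $-N_1$, and the $(-1)$-eigenspace of $V$ has dimension at most $N-2$.

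Conjugation interchanges $H^{2,0}$ and $H^{0,2}$, which accounts for $p_g$ of these dimensions. Finally, Shioda's projection embeds $E(\mathbb R(t))\otimes\mathbb Q$ in the $(1,1)$-part of this eigenspace. ∎

## 8. Proof of Theorem E

We start with a surface of rank 3 from the class $\mathcal L$ of [BDD]. Following Néron's method, we then make a base change along a rational bisection. The bisection is chosen to be ramified at infinity, so that $T$ remains a polynomial.

**The rank.** With $T=t^2-\frac{521}{3600}$, Washington's equation becomes
$$y^2=t^2x(x-1)+\bigl(x-\tfrac{25}{16}\bigr)\bigl(x-\tfrac9{25}\bigr)\bigl(x+\tfrac{16}9\bigr).$$
It has the points
$$P_0=(0,1),\qquad P_1=\bigl(\tfrac{25}{16},\tfrac{15}{16}t\bigr),\qquad P_2=\bigl(-\tfrac{16}9,\tfrac{20}9t\bigr).$$
Substitute $y=t(x-\frac58)+\frac12(x-\frac{25}{16})$ and cancel the factor $x-\frac{25}{16}$. This leaves the parabola
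$$\bigl(x-\tfrac t2\bigr)^2+\tfrac{1051}{900}x+\tfrac58t-\tfrac{399}{1600}=0,$$
which is parametrised by
$$t=\frac{7471-z^2}{15300},\qquad x=\frac t2+\frac{16z-1051}{1800}.$$
We obtain a point $P_3\in\mathcal E(\mathbb Q(z))$ that is not defined over $\mathbb Q(t)$.

The critical values of $T(z)$ are rational, so the zeros of $T^2+3T+9$ are simple. They give fibres of type $\mathrm{II}$. Torsion injects into the smooth part of a singular fibre, so $\mathcal E(\mathbb Q(z))$ is torsion-free.

Suppose that $\sum k_iP_i=0$. Applying $z\mapsto-z$ and subtracting gives $k_3=0$. Applying $t\mapsto-t$ and adding then gives $k_0=0$. If $(k_1,k_2)\ne(0,0)$, we may assume that $k_1$ and $k_2$ are coprime. But at $t=0$ the points $P_1,P_2$ specialise to distinct points of order 2, so $k_1$ and $k_2$ are both even. This contradiction shows that the four points are independent.

**The root numbers.** Put $w_p(T)=W_p(\mathcal W(T))\,(-1,T^2+3T+9)_p$. For rational $T$ we have $W(\mathcal W(T))=-\prod_pw_p(T)$.

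For $T\in\mathbb Z$ and odd $p$, [BDD, §4.1.1] gives $W_p=(\frac{-1}p)^{v_p(T^2+3T+9)}$, so $w_p(T)=1$. Rizzo [Ri2] proved that $W(\mathcal W(T))=-1$ for all $T\in\mathbb Z$, so $w_2(T)=1$ as well. By (L3) and density, $w_p(T)=1$ for every $p$-integral rational $T$.

Put $u=(z^2-7471)/255$, so that $9T=(u^2-521)/400$. At $z=11174$ we have $u=489611\equiv11\pmod{600}$. At $z=2674$ we have $u=28011\equiv411\pmod{600}$. Changing $z$ by a multiple of $76500$ changes $u$ by a multiple of $600$.

Hence $9T$ is an integer on both progressions. It is $2$ modulo $3$ on the first and $1$ modulo $3$ on the second. In particular $W=-w_3(T)$.

In $\mathbb Q_3$ we have $v_3(j)=-4$, and $T^2+3T+9$ is a square. So $-c_6=32(T^2+3T+9)(2T+3)$ has the square class of $9T$. By (L1), $w_3=1$ on the first progression and $w_3=-1$ on the second. This gives the stated root numbers.

The two families differ by an affine change of parameter, so they have the same generic rank. Their root numbers are opposite, so exactly one of them has elevated rank. ∎
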